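\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Property}[Thm]{Property}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact counting and sampling of standard set-valued tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standard set-valued tableaux take the place of standard Young tableaux
in the $K$-theory of Grassmannians. They count Hecke words and give the
Euler characteristics of Brill--Noether varieties. Monical, Pankow and
Yong asked whether they can be counted in polynomial time. We show that
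they can, and that they can be sampled exactly uniformly in expected
polynomial time. Both results hold for all skew shapes, all cylindric
shapes and all shifted skew shapes.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The degree of a Schubert variety in the Grassmannian is the number of
standard Young tableaux of a shape $\lambda$. Although this number is
usually enormous, the hook-length formula computes it quickly, and
the hook walk produces a uniformly random tableau. Determinants and
Pfaffians give equally efficient counts for skew and shifted shapes.

When cohomology is replaced by $K$-theory, Young tableaux give way to
the set-valued tableaux of Buch \cite{B02}. A cell may now hold several
letters, and the basic quantity is the number $f^{\lambda,N}$ of such
tableaux in which each of $1,\dots,N$ is used once. These numbers count
Hecke words of vexillary permutations \cite{RTY,MPY} and, up to sign, are
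Euler characteristics of Brill--Noether varieties \cite{CP,ACT}. No
product formula for them is known in general.

Monical, Pankow and Yong gave an algorithm for $f^{\lambda,N}$ that runs
in polynomial time when $N-|\lambda|$ is fixed, and asked whether there
is one that is polynomial in both $|\lambda|$ and $N$
\cite[Problem~1.5]{MPY}. Hodges and Orelowitz \cite{HO} studied the
approximate version of the question. They found a randomized
approximation scheme and an almost uniform sampler in three cases: when
$|\lambda|$ is fixed, when $N-|\lambda|$ is fixed, and for the shapes
that they call asymptotically of rank two.

Here we answer the question affirmatively, for a larger class of shapes.
The shapes, and the size of a shape, are defined in
section~\ref{sec:definitions}. A partition $\lambda$ has size
$O(|\lambda|)$.

\begin{Thm} \label{Thm:main}
Let $\theta$ be a skew shape, a cylindric shape or a shifted skew shape.
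\begin{enumerate}
\item The number $f^{\theta,N}$ can be computed by a deterministic
algorithm in time polynomial in $N$ and the size of $\theta$.
\item If $f^{\theta,N}>0$, an exactly uniform standard set-valued
tableau of shape $\theta$ with $N$ letters can be generated in expected
time polynomial in the same parameters.
\item The residue of $f^{\theta,N}$ modulo an integer $q\ge2$ can be
computed in time polynomial in $\log N$, $\log q$ and the size of
$\theta$.
\end{enumerate}
\end{Thm}

The method is to treat all $N$ at once. The series
$\sum_N f^{\theta,N}t^N/N!$ can be read off from a single determinant or
Pfaffian with explicit entries, and this can be evaluated modulo
$t^{N+1}$ without being expanded. For ordinary shapes, our determinant is
a one-variable form of known determinantal formulas in $K$-theory
\cite{Lenart,HIMN,ACT}, and in that case our contribution is the
algorithmic conclusion. We prove all the formulas directly from one
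recursion.

The formula for cylindric shapes, which include skew shapes, is stated in
section~\ref{sec:formula}, and its proof is completed by a sign-reversing
involution in section~\ref{sec:involution}. Shifted skew shapes need a
different construction, given in section~\ref{sec:shifted}. We deduce
Theorem~\ref{Thm:main} in section~\ref{sec:algorithms}, and close with
applications and a discussion of related formulas.

\section{Definitions and notation} \label{sec:definitions}

\subsection{Shapes and tableaux}
The cell in row $i$ and column $j$ is written $(i,j)$. Each shape below
is a finite set of cells, partially ordered by the transitive closure of
the relations $(i,j)<(i,j+1)$ and $(i,j)<(i+1,j)$ among its cells.

\begin{Def}
Fix integers $\ell,m\ge1$. A \emph{cylindric partition} is a weakly
decreasing integer sequence $(\lambda_i)_{i\in\bZ}$ with
$\lambda_{i+\ell}=\lambda_i-m$. Given two of them with
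$\mu_i\le\lambda_i$ for all $i$, the \emph{cylindric shape} $\lambda/\mu$
is the set of cells $(i,j)$ with $\mu_i<j\le\lambda_i$, where $(i,j)$ is
identified with $(i+\ell,j-m)$. Its \emph{size} is
$\ell+m+\sum_{i=1}^{\ell}(|\lambda_i|+|\mu_i|)$.
\end{Def}

The order has no cycles, because $mi+\ell j$ increases along it. An
ordinary skew shape with $\ell$ rows is the cylindric shape obtained by
taking $m=\lambda_1+1$, and we give it the corresponding size.

\begin{Def}
Given strict partitions $\mu\subseteq\lambda$, the \emph{shifted skew
shape} $\lambda/\mu$ is the set of cells $(i,j)$ with
$i+\mu_i\le j<i+\lambda_i$. Its \emph{size} is $|\lambda|$.
\end{Def}

In both cases $\lambda-e_i$ denotes the result of decreasing $\lambda_i$
by one. In the cylindric case this is done periodically.

\begin{Def}
A \emph{standard set-valued tableau} of shape $\theta$ with $N$ letters
is a partition of $\{1,\dots,N\}$ into nonempty sets $S(c)$, one for each
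cell $c$, such that $\max S(c)<\min S(c')$ whenever $c<c'$. We write
$f^{\theta,N}$ for the number of these, and put
\[ F_\theta=\sum_{N\ge0}f^{\theta,N}\frac{t^N}{N!}\,. \]
\end{Def}

\begin{Ex}
If $\theta$ is a row of $p\ge1$ cells, a tableau cuts $1,\dots,N$ into
$p$ intervals. Thus $f^{\theta,N}=\binom{N-1}{p-1}$ for $N\ge1$.
\end{Ex}

\begin{Prop} \label{Prop:recursion}
The constant term of $F_\theta$ is $1$ if $\theta$ is empty and $0$
otherwise, and
\begin{equation} \label{eq:recursion}
\frac{d}{dt}F_\theta=\sum_{c\text{ maximal in }\theta}
\left(F_\theta+F_{\theta\setminus c}\right).
\end{equation}
As $\theta$ runs over the order ideals of a fixed shape, these conditions
determine the series $F_\theta$.
\end{Prop}
\begin{proof}
The largest letter of a tableau lies in a maximal cell $c$. Erasing it
leaves an arbitrary tableau of shape $\theta\setminus c$ if it was alone
in $c$, and an arbitrary tableau of shape $\theta$ if it was not. This
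proves \eqref{eq:recursion}. Uniqueness follows by induction on the power
of $t$.
\end{proof}

The recursion is not itself an efficient algorithm, since a shape can
have superpolynomially many order ideals.

\subsection{Constant terms}
Let $\cL=\bQ((v^{-1}))[[t]]$. A rational function of $v$ is regarded as an
element of $\cL$ by expanding it in decreasing powers of $v$. For
$g\in\cL$, let $\CT g\in\bQ[[t]]$ be the coefficient of $v^0$.

\begin{Def}
For integers $p$ and $k$, set
\begin{equation} \label{eq:b}
b(p,k)=\CT\frac{e^{tv}v^k}{(v-1)^p}
=\sum_{N\ge\max(0,\,p-k)}\binom{N+k-1}{N+k-p}\frac{t^N}{N!}\,,
\end{equation}
where $\binom{a}{j}=a(a-1)\cdots(a-j+1)/j!$ for every integer $a$.
\end{Def}

\begin{Lem} \label{Lem:b}
We have $b(0,0)=1$, and:
\begin{enumerate}
\item $\frac{d}{dt}b(p,k)=b(p,k+1)=b(p,k)+b(p-1,k)$;
\item if $p>k$, then $t^{p-k}$ divides $b(p,k)$;
\item if $p\le0<k$, then $b(p,k)=0$.
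\end{enumerate}
\end{Lem}
\begin{proof}
Differentiation multiplies $e^{tv}$ by $v=1+(v-1)$, which gives (1).
The value of $b(0,0)$ and part (2) are visible in \eqref{eq:b}. In (3),
only positive powers of $v$ occur.
\end{proof}

\section{General formula for cylindric shapes} \label{sec:formula}

Let $\widetilde S_\ell$ be the group of affine permutations, that is, of
bijections $\sigma:\bZ\to\bZ$ with $\sigma(i+\ell)=\sigma(i)+\ell$ and
$\sum_{i=1}^\ell(\sigma(i)-i)=0$. Let $\sgn(\sigma)$ be the sign of the
permutation that $\sigma$ induces on $\bZ/\ell\bZ$.

\begin{Thm} \label{Thm:cyl}
For every cylindric shape $\lambda/\mu$,
\begin{equation} \label{eq:cyl}
F_{\lambda/\mu}=\sum_{\sigma\in\widetilde S_\ell}\sgn(\sigma)
\prod_{i=1}^{\ell}b\bigl(\lambda_i-\mu_{\sigma(i)},\,i-\sigma(i)\bigr).
\end{equation}
Write $\sigma(i)=j_i+k_i\ell$ with $1\le j_i\le\ell$. If the shape has
size $s$, then the term of $\sigma$ vanishes modulo $t^{N+1}$ unless
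$|k_i|\le N+s$ for $1\le i\le\ell$.
\end{Thm}
\begin{proof}
We begin with the second claim, which shows that the sum converges. Put
\[
d_i=(\lambda_i-\mu_{\sigma(i)})-(i-\sigma(i))
=\lambda_i-\mu_{j_i}-i+j_i+k_i(\ell+m).
\]
Since $\sum k_i=0$, the sum $d_1+\dots+d_\ell$ is the number of cells of
the shape. By Lemma~\ref{Lem:b}(2), a term that survives modulo $t^{N+1}$
has $d_i\le N$ for all $i$, and therefore also $d_i\ge-\ell N$. Hence
$|k_i|(\ell+m)\le\ell N+s$, which gives the bound.

Now fix $\mu$, and denote the right side of \eqref{eq:cyl} by
$D(\lambda)$. The $i$th factor makes sense for all $i\in\bZ$ and depends
only on $i$ modulo $\ell$. If $\sigma$ is not the identity, then
$\sigma(i)>i$ for some $i$. For this $i$ we have
$\lambda_i-\mu_{\sigma(i)}\ge0>i-\sigma(i)$, so the term of $\sigma$
vanishes at $t=0$. The identity contributes
$\prod_i b(\lambda_i-\mu_i,0)$. Thus $D(\lambda)$ has constant term $1$ if
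$\lambda=\mu$, and $0$ otherwise.

By the product rule, $\frac{d}{dt}D(\lambda)=\sum_{i=1}^{\ell}D_i(\lambda)$,
where $D_i(\lambda)$ is obtained by replacing the $i$th factor of each
term by
\begin{equation} \label{eq:diff}
b\bigl(\lambda_i-\mu_{\sigma(i)},\,i+1-\sigma(i)\bigr).
\end{equation}
Row $i$ ends in a maximal cell exactly when $\lambda_i>\lambda_{i+1}$ and
$\lambda_i>\mu_i$. For such a row, Lemma~\ref{Lem:b}(1) gives
$D_i(\lambda)=D(\lambda)+D(\lambda-e_i)$. In view of
Proposition~\ref{Prop:recursion}, it only remains to show that
$D_i(\lambda)=0$ for all other rows. This is the content of
Properties~\ref{Prop:blocked} and~\ref{Prop:empty} in the next section.
\end{proof}

\section{The involution} \label{sec:involution}

We keep the notation of the preceding proof. A row can fail to end in a
maximal cell for two reasons. In the first case the terms of
$D_i(\lambda)$ cancel in pairs, and in the second they vanish one by one.

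\begin{Property} \label{Prop:blocked}
If $\lambda_i=\lambda_{i+1}$, then $D_i(\lambda)=0$.
\end{Property}
\begin{proof}
The hypothesis forces $\ell\ge2$, because $m\ge1$. Let $s_i$ be the affine
permutation that exchanges $i+k\ell$ and $i+1+k\ell$ for every $k$. In the
term of $\sigma$, the factor \eqref{eq:diff} and the factor of row $i+1$
are
\[
b\bigl(\lambda_i-\mu_{\sigma(i)},\,i+1-\sigma(i)\bigr)
\quad\text{and}\quad
b\bigl(\lambda_i-\mu_{\sigma(i+1)},\,i+1-\sigma(i+1)\bigr).
\]
The involution $\sigma\mapsto\sigma s_i$ exchanges these two factors,
fixes the others, and reverses the sign.
\end{proof}

\begin{Lem} \label{Lem:balance}
If $\sigma\in\widetilde S_\ell$ maps $\{j:j\ge i\}$ into itself, then it
maps this set onto itself.
\end{Lem}
\begin{proof}
Let $a_i=\#\{j<i:\sigma(j)\ge i\}-\#\{j\ge i:\sigma(j)<i\}$. Since
$\sigma$ is a bijection, $a_{i+1}=a_i$. By periodicity,
$a_1+\dots+a_\ell=\sum_{j=1}^\ell(\sigma(j)-j)=0$. So $a_i=0$, and if the
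second set in its definition is empty, then so is the first.
\end{proof}

\begin{Property} \label{Prop:empty}
If $\lambda_i=\mu_i$, then $D_i(\lambda)=0$.
\end{Property}
\begin{proof}
Suppose that the term of $\sigma$ is nonzero. If $\sigma(i)\le i$, then
$\lambda_i-\mu_{\sigma(i)}\le0$, and \eqref{eq:diff} vanishes by
Lemma~\ref{Lem:b}(3). Hence $\sigma(i)>i$, and so $\sigma(j)>i$ for all
$j\ge i$ congruent to $i$. If some other $j>i$ had $\sigma(j)\le i$, then
\[ \lambda_j-\mu_{\sigma(j)}\le\lambda_i-\mu_i=0<j-\sigma(j), \]
and the factor of row $j$ would vanish. Thus $\sigma$ maps $\{j:j\ge i\}$
into $\{j:j>i\}$, contrary to Lemma~\ref{Lem:balance}.
\end{proof}

This completes the proof of Theorem~\ref{Thm:cyl}. For ordinary shapes
only finite permutations contribute.

\begin{Cor} \label{Cor:det}
For partitions $\mu\subseteq\lambda$ with at most $\ell$ parts,
\[
F_{\lambda/\mu}=\det\bigl(b(\lambda_i-\mu_j,\,i-j)\bigr)_{1\le i,j\le\ell}\,.
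\]
\end{Cor}
\begin{proof}
Take $m=\lambda_1+1$. If $\sigma(i)\le0<i$, then
$\mu_{\sigma(i)}\ge m>\lambda_i$, and the term of $\sigma$ vanishes. By
Lemma~\ref{Lem:balance}, every remaining $\sigma$ preserves the positive
integers. By periodicity it then permutes $\{1,\dots,\ell\}$.
\end{proof}

\begin{Ex}
For $\lambda=(2,1)$ we get
\[
F_{(2,1)}=\det\begin{pmatrix}
1+(t-1)e^t & 2+t+(t-2)e^t\\ e^t & e^t-1
\end{pmatrix}=e^{2t}-2te^t-1,
\]
so that $f^{(2,1),N}=2^N-2N$ for $N\ge1$.
\end{Ex}

\section{Shifted shapes} \label{sec:shifted}

\subsection{A multilinear functional}
Adjoin a symbol $\eps$ to $\cL$, and let $V=\cL\oplus\bQ[[t]]\,\eps$. Put
$R=(v-1)/v$ and
\begin{equation} \label{eq:kappa}
\kappa(u,v)=\frac{u-v}{u+v-1}
=1+(1-2v)\sum_{n\ge0}(1-v)^nu^{-n-1}.
\end{equation}

\begin{Def}
Suppose that each of $h_1,\dots,h_K$ either lies in $\cL$ or equals $\eps$.
For $i<j$ let
\[
\kappa_{ij}=\begin{cases}
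\kappa(v_i,v_j)&\text{if }h_i,h_j\in\cL,\\
1&\text{if }h_i\in\cL\text{ and }h_j=\eps,\\
-1&\text{if }h_i=\eps.
\end{cases}
\]
Let $\Phi(h_1,\dots,h_K)$ be the constant term of
\[ \prod_{i:\,h_i\in\cL}h_i(v_i)\prod_{i<j}\kappa_{ij}\,, \]
taken first in $v_1$, then in $v_2$, and so on, using the expansion
\eqref{eq:kappa}. Extend $\Phi$ to $V^K$ by $\bQ[[t]]$-multilinearity. Its
value on the empty list is $1$.
\end{Def}

For each power of $t$, every step of this computation is a finite sum.
We first record how $\Phi$ behaves at the two ends of a list. Define a
linear map $\tau$ on $V$ by $\tau g=g/R$ for $g\in\cL$ and
$\tau\eps=-\eps$.

\begin{Lem} \label{Lem:ends}
Let $h_1,\dots,h_K\in V$.
\begin{enumerate}
\item $\Phi(1,h_1,\dots,h_K)=\Phi(h_1,\dots,h_K)$.
\item $\Phi(g,h_1,\dots,h_K)=0$ if $g\in\cL$ involves only negative
powers of $v$.
\item $\Phi(h_1,\dots,h_K,e^{tv})=\Phi(\tau h_1,\dots,\tau h_K)$.
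\item $\Phi\bigl(h_1,\dots,h_K,\frac{v\,q(v)}{2v-1}-\frac12q(\frac12)\eps\bigr)=0$
for every polynomial $q$.
\end{enumerate}
\end{Lem}
\begin{proof}
Parts (1) and (2) hold because $\kappa(u,v)$ is a power series in $u^{-1}$
with constant term $1$. Next, the coefficients in \eqref{eq:kappa} are
polynomials in $v$. Taking constant terms in all variables but the last
therefore gives $\Phi(h_1,\dots,h_K,g)=\CT(Pg)$ for $g\in\cL$, where
$P\in\bQ[v][[t]]$ does not depend on $g$. Since $\kappa(u,0)=1/R(u)$ and
$\kappa(u,\frac12)=1$,
\[
P(0)=\Phi(\tau h_1,\dots,\tau h_K),\qquad
P(\tfrac12)=\Phi(h_1,\dots,h_K,\eps).
\]
Now (3) follows from $\CT(Pe^{tv})=P(0)$. For (4), the expansion
$\frac{v}{2v-1}=\frac12\sum_{n\ge0}(2v)^{-n}$ gives
$\CT\frac{vPq}{2v-1}=\frac12P(\frac12)q(\frac12)$.
\end{proof}

Put $\{g,h\}=\Phi(g,h)+\Phi(h,g)$. The next lemma lets us exchange
neighboring arguments of $\Phi$.

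\begin{Lem} \label{Lem:wick}
If $K$ is even, then $\Phi(h_1,\dots,h_K)$ is the Pfaffian of the
skew-symmetric matrix with entries $\Phi(h_i,h_j)$ for $i<j$. For lists of
any length,
\begin{equation} \label{eq:swap}
\Phi(\dots,g,h,\dots)+\Phi(\dots,h,g,\dots)=\{g,h\}\,\Phi(\dots,\dots),
\end{equation}
where $g$ and $h$ are omitted on the right. For $g,h\in\cL$ we have
$\{\eps,h\}=0$ and
\begin{equation} \label{eq:bracket}
\{g,h\}=\CT\left(g(1-v)\,h(v)\,\frac{2v-1}{v-1}\right).
\end{equation}
\end{Lem}
\begin{proof}
For even $K$, Schur's identity (see \cite{St90}) reads
\[
\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}
=\Pf\left(\frac{u_i-u_j}{u_i+u_j}\right).
\]
Set $u_i=v_i-\frac12$ if $h_i\in\cL$ and $u_i=\eta^{K+1-i}$ if $h_i=\eps$,
and let $\eta\to0$. This gives $\prod_{i<j}\kappa_{ij}=\Pf(\kappa_{ij})$.
In each term of this Pfaffian, the factors involve disjoint sets of
variables. Multiplying by $\prod h_i(v_i)$ and taking constant terms
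therefore proves the first claim.

For even length, expand both Pfaffians on the left of \eqref{eq:swap}
over perfect matchings. Matchings that do not pair $g$ with $h$ cancel,
and the others give the right side. Odd length reduces to even length by
Lemma~\ref{Lem:ends}(1).

The identity $\{\eps,h\}=0$ is immediate. For \eqref{eq:bracket}, attach
the variable $u$ to $g$ and $v$ to $h$. The kernel in $\Phi(g,h)$ is
\eqref{eq:kappa}, and the kernel in $\Phi(h,g)$ is
\[ \kappa(v,u)=-1+(1-2v)\sum_{n\ge0}u^n(1-v)^{-n-1}. \]
Their sum is $(1-2v)\sum_{n\in\bZ}(1-v)^nu^{-n-1}$. Multiplying by $g(u)$
and taking the constant term in $u$ gives $g(1-v)(1-2v)/(1-v)$.
\end{proof}

\subsection{The Pfaffian formula}
Let $\mu\subseteq\lambda$ be strict partitions, where $\mu$ has $r$
nonzero parts and $\lambda$ has at most $k$. For $1\le i\le k$ and
$1\le a\le r$, define
\[
g_i=\frac{e^{tv}R^{k-i}}{(v-1)^{\lambda_i}}\,,\qquad
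q_a=(-v)^{\mu_a}R^{k-a},\qquad
W_a=\frac{v\,q_a(v)}{2v-1}-\tfrac12\,q_a(\tfrac12)\,\eps\,.
\]
Here $q_a$ is a Laurent polynomial. Since $R(1-v)=1/R(v)$,
Lemma~\ref{Lem:wick} gives
\begin{equation} \label{eq:W}
\{W_a,h\}=\CT\bigl((v-1)^{\mu_a}R^{a-k}h\bigr)\qquad(h\in\cL).
\end{equation}

\begin{Thm} \label{Thm:shifted}
For the shifted skew shape $\lambda/\mu$,
\begin{equation} \label{eq:shifted}
F_{\lambda/\mu}=\Phi(W_r,\dots,W_1,g_1,\dots,g_k).
\end{equation}
In particular, if $k$ is chosen with $k+r$ even, then $F_{\lambda/\mu}$ is
a Pfaffian of order $k+r$.
\end{Thm}
\begin{proof}
The right side does not depend on $k$. Indeed, if $\lambda_k=0$, then
$g_k=e^{tv}$ and Lemma~\ref{Lem:ends}(3) applies. As $R(\frac12)=-1$, the
map $\tau$ carries each remaining argument to its counterpart for $k-1$.
So we fix $\mu$, write $D(\lambda)$ for the right side, and let $k$ be the
number of nonzero parts of $\lambda$. We check the conditions of
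Proposition~\ref{Prop:recursion}.

First put $t=0$. Each $g_i$ then involves only negative powers of $v$. By
\eqref{eq:W}, $\{W_a,g_i\}$ is $0$ if $\mu_a<\lambda_i$, and is $1$ if
$\mu_a=\lambda_i$. For $a\ge i$ we have $\mu_a\le\lambda_i$, and equality
requires $a=i$. Move $g_i$ to the front by \eqref{eq:swap} and apply
Lemma~\ref{Lem:ends}(2). For $i\le r$ this gives
\[
\Phi(W_r,\dots,W_i,g_i,\dots,g_k)
=\delta_{\lambda_i,\mu_i}\,\Phi(W_r,\dots,W_{i+1},g_{i+1},\dots,g_k).
\]
Moreover $\Phi(g_{r+1},\dots,g_k)=0$ if $k>r$. Thus the constant term of
$D(\lambda)$ is $\delta_{\lambda,\mu}$.

Next, $\frac{d}{dt}D(\lambda)=\sum_{i=1}^kD_i(\lambda)$, where
$D_i(\lambda)$ is obtained by replacing $g_i$ with $vg_i$. If row $i$ ends
in a maximal cell, then $v=1+(v-1)$ gives
$D_i(\lambda)=D(\lambda)+D(\lambda-e_i)$. Otherwise one of the following
two cases occurs, and we show that $D_i(\lambda)=0$ in each.

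\emph{Case 1: $i<k$ and $\lambda_i=\lambda_{i+1}+1$.} Then
$vg_i=g_{i+1}$, so by \eqref{eq:swap} it is enough to show that
$\{g_{i+1},g_{i+1}\}=0$. Put $p=\lambda_{i+1}\ge1$ and $z=v(1-v)$. By
\eqref{eq:bracket},
\[
\{g_{i+1},g_{i+1}\}=e^t\CT\Bigl(v\,z^{-p-1}\frac{dz}{dv}\Bigr)
=-\frac{e^t}{p}\CT\Bigl(v\,\frac{d}{dv}z^{-p}\Bigr)=0.
\]

\emph{Case 2: $\lambda_i=\mu_i$.} Then $i\le r$. Since the partitions are
strict, for $a\le i\le j\le k$ we have
\begin{equation} \label{eq:chain}
\mu_a+a\ \ge\ \mu_i+i\ =\ \lambda_i+i\ \ge\ \lambda_j+j\ >\ k.
\end{equation}
Hence $q_a=\pm v^{\mu_a+a-k}(v-1)^{k-a}$ is a polynomial for $a\le i$. By
Lemma~\ref{Lem:ends}(4), $\Phi$ vanishes on every list that ends in one of
$W_1,\dots,W_i$. Also, by \eqref{eq:W},
\begin{align*}
\{W_a,g_j\}&=b(\lambda_j+j-\mu_a-a,\ j-a),\\
\{W_a,vg_i\}&=b(\lambda_i+i-\mu_a-a,\ i+1-a).
\end{align*}
For $a\le i$, the first bracket vanishes when $j>i$ and the second always
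vanishes, by \eqref{eq:chain} and Lemma~\ref{Lem:b}(3).

Now move $W_1$ to the end of the list by \eqref{eq:swap}. This expresses
$D_i(\lambda)$ as a linear combination of values of $\Phi$ on lists from
which $W_1$ and one of $g_1,\dots,g_{i-1}$ have been deleted. Do the same
with $W_2,\dots,W_i$ in turn. Each of these $i$ steps uses up one of the
$i-1$ arguments $g_1,\dots,g_{i-1}$, so no term survives.
\end{proof}

\begin{Ex}
Take $\lambda=(p)$ and $\mu=(a)$ with $p\ge a\ge1$, and let $k=1$. Then
$\Phi(g_1,W_1)=0$, so \eqref{eq:shifted} equals $\{W_1,g_1\}=b(p-a,0)$.
This is the series of a row of $p-a$ cells.
\end{Ex}

\section{Counting and sampling} \label{sec:algorithms}

We use the standard fact that determinants and Pfaffians of integer
matrices can be computed in polynomial time; see for instance \cite{Rote}.
By clearing denominators and interpolating, the same is true for matrices
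whose entries are polynomials over $\bQ$ in at most two variables, of
polynomially bounded degree. Throughout, $s$ is the size of $\theta$, and
``polynomial'' means polynomial in $s$ and $N$ unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1)]
Let $\theta=\lambda/\mu$ be cylindric. An affine permutation is the same
as a permutation $i\mapsto j_i$ of $\{1,\dots,\ell\}$ together with
integers $k_i$ of sum zero. By Theorem~\ref{Thm:cyl}, $F_\theta$ is
congruent modulo $t^{N+1}$ to the coefficient of $y^0$ in
\begin{equation} \label{eq:algorithm}
\det\Bigl(\,\sum_{|k|\le N+s}y^k\,
b(\lambda_i-\mu_j+km,\ i-j-k\ell)\Bigr)_{1\le i,j\le\ell}\,.
\end{equation}
Truncate each entry at $t^N$ and multiply it by $N!\,y^{N+s}$. By
\eqref{eq:b}, the result is an integer polynomial in $t$ and $y$ of
polynomial degree, whose coefficients are computable in polynomial time.
We compute the determinant and read off $f^{\theta,N}$.

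Now let $\theta$ be shifted, and apply Theorem~\ref{Thm:shifted} with
$k\le s+1$ and $k+r$ even. The entries of the Pfaffian are evaluated by
bilinearity, from $\Phi(g,\eps)=-\Phi(\eps,g)=\CT g$, from
$\Phi(\eps,\eps)=-1$, and from
\[
\Phi(g,h)=\CT g\cdot\CT h
+\sum_{n\ge0}\bigl([v^{n+1}]g\bigr)\,\CT\bigl((1-2v)(1-v)^nh\bigr).
\]
Modulo $t^{N+1}$, the series involved contain no power of $v$ above
$v^{N+s}$. So only $n<N+s$ contributes, and only the coefficients of $v^j$
with $|j|\le N+s$ are needed. These are obtained by multiplying truncated
exponential, binomial and geometric series, and they have polynomial bit
length. The Pfaffian can therefore be computed modulo $t^{N+1}$ in
polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
We place the letters in the order $N,N-1,\dots,1$. Suppose that $j$
letters remain and that the current shape is $\rho$, starting from $j=N$
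and $\rho=\theta$. Each maximal cell $c$ of $\rho$ offers two moves:
\begin{itemize}
\item put $j$ in $c$ and keep $\rho$, with probability
$f^{\rho,j-1}/f^{\rho,j}$;
\item put $j$ in $c$ and replace $\rho$ by $\rho\setminus c$, with
probability $f^{\rho\setminus c,\,j-1}/f^{\rho,j}$.
\end{itemize}
By \eqref{eq:recursion}, these probabilities sum to $1$. Each tableau
arises from exactly one sequence of moves, and the probability of that
sequence telescopes to $1/f^{\theta,N}$.

Every shape $\rho$ that occurs is of the same kind as $\theta$ and has
size at most $2s$. The probabilities thus require $O(sN)$ calls to part
(1). A move is chosen by drawing a uniform integer between $1$ and
$f^{\rho,j}$. Rejection sampling from fair bits does this exactly, with at
most two trials on average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(3)]
Let $\theta$ have $n\ge1$ cells, so $n\le s$. For a linear extension $\pi$
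of $\theta$, let $c_i(\pi)$ be the number of maximal cells in the order
ideal formed by its first $i$ cells. Iterating \eqref{eq:recursion} gives
\[
\sum_{N\ge0}f^{\theta,N}x^N
=\sum_{\pi}\prod_{i=1}^{n}\frac{x}{1-c_i(\pi)x}\,.
\]
After multiplication by $\prod_{j=1}^n(1-jx)^n$, this is a polynomial of
degree at most $n^2$. Hence for $N>n^2$ the number $f^{\theta,N}$ is given
by an explicit linear recurrence of order $n^2$ with integer coefficients.
Part (1) supplies the values for $N\le n^2$ in time polynomial in $s$.
Repeated squaring of the companion matrix modulo $q$ then gives the
residue for any $N$.
\end{proof}

\section{Applications and related work} \label{sec:applications}

\subsection{Hecke words}
A \emph{Hecke word} for $w\in S_n$ is a word in the simple transpositions
whose product in the $0$-Hecke monoid is $w$. By the definition of the
stable Grothendieck polynomial $G_w$ \cite{FK94}, the number of such words
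of length $N$ is the absolute value of the coefficient of $x_1\cdots x_N$
in $G_w$. If $w$ avoids $321$, then $G_w$ is the signed generating
function for set-valued tableaux of a skew shape determined by $w$
\cite{B02}. If $w$ avoids $2143$, the same holds for the partition
obtained by sorting the code of $w$ \cite{KMY,RTY}. In both cases the
number of words is $f^{\theta,N}$ for a shape $\theta$ that is easily
computed from $w$.

\begin{Cor}
If $w\in S_n$ avoids $321$ or avoids $2143$, then its Hecke words of
length $N$ can be counted in time polynomial in $n$ and $N$. In
particular, this holds for the longest permutation.
\end{Cor}

\subsection{Brill--Noether varieties}
Let $C$ be a general complex curve of genus $g$, and suppose that
$g-d+r\ge0$. Chan and Pflueger \cite{CP} proved that the variety
$G^r_d(C)$ of linear series satisfies
\[
\chi\bigl(\mathcal O_{G^r_d(C)}\bigr)=(-1)^{g-(r+1)(g-d+r)}f^{\theta,g},
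\]
where $\theta$ is the $(r+1)\times(g-d+r)$ rectangle. Their theorem also
allows prescribed ramification at two general points, in which case
$\theta$ is a skew shape and the sign is $(-1)^{g-|\theta|}$.

\begin{Cor}
These Euler characteristics, with or without prescribed ramification, can
be computed in time polynomial in $g$, $r$ and $d$.
\end{Cor}

\subsection{Related work}
Up to signs and boundary terms, \eqref{eq:recursion} is the master
equation of the totally asymmetric exclusion process. Proving a
determinantal formula by checking such an equation is the method of
Sch\"utz \cite{Sch}, and Priezzhev \cite{Pri} treated the process on a
ring. Sums over affine permutations appear in the enumeration of cylindric
partitions by Gessel and Krattenthaler \cite{GK}.

On the shifted side, Pfaffian formulas for $K$-theoretic Schubert classes
were found in \cite{HIMN}, and Pfaffian formulas for the exclusion process
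on a half-line appear in \cite{Zhang}. Lemma~\ref{Lem:wick} is a form of
Wick's theorem for neutral fermions, which Iwao \cite{Iwao} applied to
$K$-theoretic $Q$-functions.

The formulas of this paper involve cancellation, and our sampler evaluates
a determinant or Pfaffian at every step. It would be interesting to have
a direct procedure, comparable to the hook walk, that is exactly uniform
on standard set-valued tableaux.

\begin{thebibliography}{HIMN17}

\bibitem[ACT22]{ACT}
D.~Anderson, L.~Chen and N.~Tarasca,
\emph{$K$-classes of Brill--Noether loci and a determinantal formula},
Int. Math. Res. Not. (2022).

\bibitem[Buc02]{B02}
A.~S. Buch,
\emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians},
Acta Math. \textbf{189} (2002).

\bibitem[CP21]{CP}
M.~Chan and N.~Pflueger,
\emph{Euler characteristics of Brill--Noether varieties},
Trans. Amer. Math. Soc. \textbf{374} (2021).

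\bibitem[FK94]{FK94}
S.~Fomin and A.~N. Kirillov,
\emph{Grothendieck polynomials and the Yang--Baxter equation},
Formal Power Series and Algebraic Combinatorics, DIMACS, 1994.

\bibitem[GK97]{GK}
I.~M. Gessel and C.~Krattenthaler,
\emph{Cylindric partitions},
Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[HIMN17]{HIMN}
T.~Hudson, T.~Ikeda, T.~Matsumura and H.~Naruse,
\emph{Degeneracy loci classes in $K$-theory: determinantal and Pfaffian
formula}, Adv. Math. \textbf{320} (2017).

\bibitem[HO22]{HO}
R.~Hodges and G.~Orelowitz,
\emph{Approximate counting of standard set-valued tableaux},
Theoret. Comput. Sci. \textbf{934} (2022).

\bibitem[Iwa22]{Iwao}
S.~Iwao,
\emph{Neutral-fermionic presentation of the $K$-theoretic $Q$-function},
J. Algebraic Combin. \textbf{55} (2022).

\bibitem[KMY09]{KMY}
A.~Knutson, E.~Miller and A.~Yong,
\emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux},
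J. Reine Angew. Math. \textbf{630} (2009).

\bibitem[Len00]{Lenart}
C.~Lenart,
\emph{Combinatorial aspects of the $K$-theory of Grassmannians},
Ann. Comb. \textbf{4} (2000).

\bibitem[MPY22]{MPY}
C.~Monical, B.~Pankow and A.~Yong,
\emph{Reduced word enumeration, complexity, and randomization},
Electron. J. Combin. \textbf{29} (2022).

\bibitem[Pri03]{Pri}
V.~B. Priezzhev,
\emph{Exact nonstationary probabilities in the asymmetric exclusion
process on a ring}, Phys. Rev. Lett. \textbf{91} (2003).

\bibitem[Rot01]{Rote}
G.~Rote,
\emph{Division-free algorithms for the determinant and the Pfaffian:
algebraic and combinatorial approaches},
Lecture Notes in Comput. Sci. \textbf{2122}, Springer, 2001.

\bibitem[RTY18]{RTY}
V.~Reiner, B.~E. Tenner and A.~Yong,
\emph{Poset edge densities, nearly reduced words, and barely set-valued
tableaux}, J. Combin. Theory Ser. A \textbf{158} (2018).

\bibitem[Sch97]{Sch}
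G.~M. Sch\"utz,
\emph{Exact solution of the master equation for the asymmetric exclusion
process}, J. Stat. Phys. \textbf{88} (1997).

\bibitem[Ste90]{St90}
J.~R. Stembridge,
\emph{Nonintersecting paths, Pfaffians, and plane partitions},
Adv. Math. \textbf{83} (1990).

\bibitem[Zha24]{Zhang}
X.~Zhang, \emph{TASEP in half-space}, preprint, 2024.

\end{thebibliography}

\end{document}
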